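\documentclass[11pt]{amsart}
\usepackage{amssymb, latexsym}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ET}{E_0^{(r)}T_a}
\newcommand{\rem}[1]{\medskip\noindent\textbf{#1.}}

\begin{document}

\title[Optimal Spatially Dependent Resetting]
{Sharp Growth Rates and the Optimal Strategy for Diffusive Search with Spatially Dependent Resetting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{60J60, 49K15}
\keywords{random target, diffusive search, resetting, optimization, convexity}

\begin{abstract}
A Brownian searcher on $\R$ with diffusion constant $D$ is sent back to the origin at a rate $r(x)$ depending on its position. It looks for a target $a$ with distribution $\mu$. Pinsky bounded the expected hitting time $\ET$ for rates comparable to a power of $|x|$, and posed the problem of minimizing $\int(\ET)\mu(da)$ over $r$. For every continuous rate, we give a necessary and sufficient condition for the finiteness of $\ET$ and find its exact asymptotic behavior. A nondecreasing function $H$ bounds the growth of $\ET$ for some $r$ if and only if $\int^\infty x\,dx/H(x)<\infty$.

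We then show that the minimization problem becomes convex when the function $a\mapsto\ET$ is taken as the unknown. If $\mu$ charges both half-lines, the infimum is finite exactly when $S=\int_0^\infty\mu(|a|>x)^{1/2}dx$ is finite. There is then a unique optimal strategy, whose rate may be a measure, and we characterize it by an explicit system of inequalities. For the two-sided exponential distribution, the optimal rate is constant. For symmetric $\mu$, the optimal strategy is even, and the infimum lies between $S^2/(D\log2)$ and $(1+2/\sqrt3)S^2/D$, the first constant being sharp. Thus, for symmetric targets, optimal resetting always beats the optimal drift, as Ku\'smierz, Bier and Gudowska-Nowak had speculated.
\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

Brownian motion on the line takes infinite expected time to reach a given point. Evans and Majumdar \cite{EM1,EM2} observed that this time becomes finite if the motion is occasionally restarted. When the location of the target is random, it is natural to ask how the rate of restarting should depend on the position of the searcher.

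We use the model and notation of Pinsky \cite{P20}. Let $\cR$ be the set of continuous functions $r\ge0$ on $\R$ which do not vanish identically. For $r\in\cR$, let $X(\cdot)$ be the Markov process with generator
$$
\mathcal Lu(x)=\frac D2u''(x)+r(x)\big(u(0)-u(x)\big).
$$
Write $E_0^{(r)}$ for expectation when $X(0)=0$, and $T_a$ for the hitting time of $a$. Given a probability measure $\mu$ on $\R$, put
$$
V(\mu)=\inf_{r\in\cR}\int_\R(\ET)\,\mu(da).
$$

The main results of \cite{P20}, Theorems 2 and 3 there, concern rates comparable to a power. Let
$$
p(\lambda)=\frac{1+\sqrt{1+8\lambda}}2 .
$$
If $r$ is of order $|x|^{2l}$ with $l>-1$, then $\log\ET$ is of order $|a|^{l+1}$. The expectation is infinite if $r\le D/(\gamma+x^2)$ near infinity, and finite if $r\ge D\lambda/(\gamma+x^2)$ near infinity with $\lambda>1$. If $r$ lies between two rates of the latter form, with constants $\lambda_1\le\lambda_2$, then $\ET$ lies between multiples of $|a|^{p(\lambda_1)-\epsilon}$ and $|a|^{p(\lambda_2)+\epsilon}$. That paper leaves open whether $\epsilon$ can be removed, whether even rates suffice when $\mu$ is symmetric, and whether optimal rates decay quadratically.

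The optimization problem has since been studied in the physics literature. Garc\'ia-Valladares, Plata, Prados and Manacorda \cite{G23} treated two-point targets with piecewise constant rates. In \cite{G25}, the same authors considered general rates on a bounded interval. They computed the first variation at $r=0$, and their numerical minimizers contain Dirac masses. They note that the cost is not convex, and that their descent method gives no information on global optimality. For the parallel problem in which the searcher chooses a drift instead of a resetting rate, the optimum for symmetric $\mu$ was found in \cite{K} and established rigorously in \cite{P19}.

We first sharpen the results of \cite{P20} on growth and extend them to all of $\cR$. Then we treat the global optimization problem.

For $r\in\cR$, let $\phi_r$ solve $\frac D2\phi''=r\phi$ with $\phi_r(0)=0$ and $\phi_r'(0)=1$. Let $\psi_r$ be the bounded continuous function which solves the same equation on each open half-line and has $\psi_r(0)=1$. It is positive, and on each half-line it is convex and nonincreasing in $|x|$.

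\begin{theorem}\label{growth}
Let $r\in\cR$.

\noindent i. For $a>0$, $\ET$ is finite if and only if $\int_{-\infty}^0\frac{x}{\phi_r(x)}dx<\infty$. For $a<0$, it is finite if and only if $\int_0^\infty\frac x{\phi_r(x)}dx<\infty$.

\noindent ii. If both integrals are finite, then $\ET/|\phi_r(a)|$ increases with $|a|$ on each half-line, and
$$
\lim_{|a|\to\infty}\frac{\ET}{|\phi_r(a)|}=\frac2D\int_\R\psi_r(x)dx<\infty .
$$
\end{theorem}

\begin{corollary}\label{rates}
Let $r\in\cR$.

\noindent i. If $\frac{D\lambda_1}{\gamma_1+x^2}\le r(x)\le\frac{D\lambda_2}{\gamma_2+x^2}$ for large $|x|$, where $1<\lambda_1\le\lambda_2$ and $\gamma_1,\gamma_2>0$, then there are $C_1,C_2>0$ such that
$$
C_1|a|^{p(\lambda_1)}\le\ET\le C_2|a|^{p(\lambda_2)},\quad |a|\ge1 .
$$
\noindent ii. If $\lambda>1$ and $\int_{|x|>1}|x|\,\big|r(x)-\frac{D\lambda}{x^2}\big|\,dx<\infty$, then $\ET\sim C_\pm|a|^{p(\lambda)}$ as $a\to\pm\infty$, for some $C_\pm>0$.

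\noindent iii. If $r(x)\sim c|x|^{2l}$ as $|x|\to\infty$, with $c>0$ and $l>-1$, then $\log\ET\sim\sqrt{\frac{2c}D}\,\frac{|a|^{l+1}}{l+1}$.

\noindent iv. Let $r_b(x)=\frac D{x^2}\big(1+\frac b{\log|x|}\big)$. If $r\le r_{3/2}$ for large $|x|$, then $\ET=\infty$ for all $a\ne0$. If $r\ge r_b$ for large $|x|$, with $b>\frac32$, then $\ET<\infty$ for all $a$.
\end{corollary}

Part (i) is the statement with $\epsilon=0$ conjectured in \cite{P20}. The next result determines how slowly $\ET$ can grow.

\begin{theorem}\label{attain}
Let $H$ be positive and nondecreasing on $[1,\infty)$. There exist $r\in\cR$ and $C>0$ with $\ET\le CH(|a|)$ for all $|a|\ge1$ if and only if $\int_1^\infty\frac x{H(x)}dx<\infty$.
\end{theorem}

For example, a bound of order $a^2(\log|a|)^{1+\epsilon}$ can be achieved, but one of order $a^2\log|a|$ cannot.

We turn to the optimization. The infimum $V(\mu)$ need not be attained in $\cR$, so we enlarge this class, starting on a half-line. A \emph{pair} $(m,\psi)$ consists of a number $m>0$ and a convex, integrable function $\psi\ge0$ on $(0,\infty)$ which is not identically zero. Let $L=\sup\{x:\psi(x)>0\}\in(0,\infty]$. For $0<x<L$, define
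\begin{equation}\label{defs}
\begin{aligned}
F(x)&=m+\int_0^x\psi,&\qquad h(x)&=\psi(x)\int_0^x\frac F{\psi^2},\\
\phi(x)&=\psi(x)\int_0^x\frac1{\psi^2},&\qquad G(x)&=\int_0^x\phi .
\end{aligned}
\end{equation}
If $L<\infty$, set $h(L)=h(L-)$ and $h=\infty$ on $(L,\infty)$. We call $h$ the \emph{profile} of the pair. With $M=\int_0^\infty\psi$, define also
\begin{equation}\label{Phi}
\Phi(h)=\log\frac Mm,\qquad
\kappa_h=\frac{m+M}M\cdot\frac{2FG-\psi\phi h}{h^3}\ \text{ on }(0,L).
\end{equation}
Integrals against $\kappa_h$ are always taken over $(0,L)$. Proposition \ref{profiles} shows that $\Phi(h)$ and $\kappa_h$ depend only on $h$.

A \emph{strategy} is a probability density $\nu$ on $\R\setminus\{0\}$ which is convex and has positive mass on each half-line. It gives two pairs,
$$
\Big(\int_{-\infty}^0\nu,\ \nu(\cdot)\Big)\quad\text{and}\quad\Big(\int_0^\infty\nu,\ \nu(-\,\cdot)\Big),
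$$
with profiles $h_+,h_-$ and endpoints $L_+,L_-$. Define its search time by $\tau_\nu(0)=0$ and $\tau_\nu(\pm x)=\frac2Dh_\pm(x)$ for $x>0$. Define its rate to be the measure
$$
r_\nu(dx)=\frac D2\frac{\nu''(dx)}{\nu(x)}\quad\text{on }(-L_-,0)\cup(0,L_+).
$$
If $r\in\cR$ has finite expected hitting times, then $\nu_r=\psi_r/\int\psi_r$ is a strategy with rate $r(x)dx$, and $\tau_{\nu_r}(a)=\ET$; see \eqref{rep}. Informally, a finite endpoint stands for immediate resetting there, an atom of $r_\nu$ for resetting driven by local time, and a jump of $\nu$ at $0$ for a bias in the direction of departure. We will not need to construct these processes, because of Proposition \ref{approx}.

Let $\cH$ be the set of left-continuous functions $h:(0,\infty)\to(0,\infty]$ such that
$$
h(0+)=0,\qquad h(x)-\frac{x^2}2\ \text{is convex and nondecreasing},\qquad\int_0^\infty\frac{x\,dx}{h(x)}<\infty .
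$$
This set is closed under convex combinations and under pairwise maxima.

\begin{proposition}\label{profiles}
\noindent i. The profiles of pairs are exactly the elements of $\cH$. A profile determines its pair up to a positive factor.

\noindent ii. Two functions $h_+,h_-\in\cH$ are the profiles of a strategy if and only if $\Phi(h_+)+\Phi(h_-)=0$. The strategy is then unique.
\end{proposition}

The following is the key result of the paper.

\begin{proposition}\label{convex}
For $h\in\cH$, one has $\kappa_h>0$ and $\int h\kappa_h<\infty$. For all $\tilde h\in\cH$,
\begin{equation}\label{support}
\Phi(\tilde h)\ge\Phi(h)-\int(\tilde h-h)\kappa_h .
\end{equation}
The functional $\Phi$ is strictly decreasing and strictly convex on $\cH$.
\end{proposition}

\begin{proposition}\label{approx}
For every strategy $\nu$ and every $\epsilon>0$, there is an $r\in\cR$ such that $\ET\le(1+\epsilon)\tau_\nu(a)+\epsilon$ for all $a\in\R$. If $\nu$ is even, then $r$ can be taken even.
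\end{proposition}

Let $\mu_+$ be the restriction of $\mu$ to $(0,\infty)$, and let $\mu_-$ be the reflection to $(0,\infty)$ of its restriction to $(-\infty,0)$. We call $\mu$ \emph{two-sided} if neither is zero, and then write $A_\pm\in(0,\infty]$ for the supremum of the support of $\mu_\pm$.

\begin{theorem}\label{opt}
Let $\mu$ be two-sided with $V(\mu)<\infty$.

\noindent i. Exactly one strategy $\nu_*$ minimizes $\int\tau_\nu\,d\mu$, and the minimum is $V(\mu)$. If $r_n\in\cR$ is any minimizing sequence, then $E_0^{(r_n)}T_a\to\tau_{\nu_*}(a)$ on $(-A_-,A_+)$, and $r_n(x)dx\to r_{\nu_*}(dx)$ vaguely on $(-A_-,0)\cup(0,A_+)$.

\noindent ii. If $\mu$ is symmetric, then $\nu_*$ is even, and $V(\mu)$ equals the infimum over even $r\in\cR$.

\noindent iii. A strategy $\nu$ with profiles $h_\pm$ equals $\nu_*$ if and only if $L_\pm=A_\pm$ and there is a $c>0$ such that, for both signs,
\begin{equation}\label{criterion}
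\int(a-x)^+\mu_\pm(da)\ \ge\ c\int(a-x)^+\kappa_{h_\pm}(a)\,da,\qquad0\le x<A_\pm,
\end{equation}
with equality at each $x>0$ such that $\pm x$ is in the support of $r_\nu$, and with equality at $x=0$ if $\nu(0\pm)<\infty$.
\end{theorem}

\begin{corollary}\label{examples}
\noindent i. Let $r\in\cR$ have finite expected hitting times, and let $h_\pm$ be the profiles of $\nu_r$. Then $\kappa_{h_\pm}$ are integrable, and $r$ is the unique optimal rate for the distribution whose density at $\pm x$ is proportional to $\kappa_{h_\pm}(x)$.

\noindent ii. If $\mu(da)=\frac\beta2e^{-\beta|a|}da$, then $V(\mu)=\frac8{D\beta^2}$, and the unique optimal rate is the constant $\frac{D\beta^2}8$.

\noindent iii. In the setting of Theorem \ref{opt}, suppose that $A_+=\infty$ and that $r_{\nu_*}(dx)\le\frac{D\lambda}{x^2}dx$ for large $x$, where $\lambda>1$. Then $\int a^{2p(\lambda)-2}\mu_+(da)=\infty$.

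\noindent iv. Let $\mu$ be symmetric with $A_\pm=A\in(0,\infty)$. The strategy $\nu(x)=(A-|x|)^+/A^2$, which resets only at $\pm A$, is optimal if and only if
\begin{equation}\label{nobulk}
\int(|a|-x)^+\mu(da)\ge\frac{(A-x)^2}{A(A+x)}\int|a|\,\mu(da),\qquad0\le x\le A .
\end{equation}
This holds whenever $\mu$ has a density which is nondecreasing on $[0,A]$.
\end{corollary}

\rem{Remark 1} Theorem \ref{opt}-ii proves the symmetry statement presumed in \cite{P20}. Corollary \ref{examples}-ii disproves the expectation expressed there that some quadratically decaying rate beats $8/(D\beta^2)$. By part (iii) of the corollary, the optimal rate never decays quadratically if $\mu$ has full support and all its moments are finite.

\rem{Remark 2} Condition \eqref{nobulk} is equivalent to the nonnegativity of the first variation computed in \cite{G25}. What is new in part (iv) is that it implies global optimality. The case of a nondecreasing density was suggested in \cite{P20}, within the class of constant rates. The idea of attaching to a protocol a target distribution for which it is a critical point is due to Evans and Ray \cite{ER}. They considered resetting at renewal times, independent of position, and in that class they also matched the constant rate with the two-sided exponential distribution.

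\medskip

Finally we estimate $V(\mu)$. The relevant quantity is the one which governs the drift problem in \cite{K,P19}, namely
$$
S(\mu)=\int_0^\infty\mu(\{|a|>x\})^{1/2}\,dx .
$$

\begin{theorem}\label{value}
\noindent i. For every $\mu$,
$$
V(\mu)\le\Big(1+\frac2{\sqrt3}\Big)\frac{S(\mu)^2}D .
$$
If $\mu$ is two-sided, then $V(\mu)<\infty$ if and only if $S(\mu)<\infty$.

\noindent ii. If $\mu$ is symmetric, then
$$
V(\mu)\ge\frac1{\log2}\,\frac{S(\mu)^2}D,
$$
and the constant $\frac1{\log2}$ is the best possible.
\end{theorem}

\rem{Remark 3} We do not know the best constant in part (i). It is at most $1+2/\sqrt3<2.155$, and by Corollary \ref{examples}-ii it is at least $2$.

\rem{Remark 4} For symmetric $\mu$, the infimum of the expected search time over all drifts, without resetting, is $V_{\rm drift}(\mu)=\frac2{D\log2}S(\mu)^2$ \cite[Theorem 2]{P19}. Hence, when $0<S(\mu)<\infty$,
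$$
\frac12\le\frac{V(\mu)}{V_{\rm drift}(\mu)}<\frac34 .
$$
Following the comparison of resetting with drift in \cite{EMM}, the authors of \cite{K} showed that the best constant rate may be better or worse than the best drift. They speculated that the best spatially dependent rate is always better. This is now proved for symmetric $\mu$. Some hypothesis of this kind is needed. Indeed, for $\mu=(1-\epsilon)\delta_1+\epsilon\delta_{-1}$ we have $V(\mu)\ge1/D$, since every profile is at least $x^2/2$. On the other hand, a constant drift $b>0$ with reflection at $\pm1$ costs at most $1/b+\epsilon C(b)$.

\medskip

Sections \ref{s1}--\ref{s3} contain the proofs of Propositions \ref{profiles}--\ref{approx}. The results on growth are proved in section \ref{s4}, Theorem \ref{opt} in section \ref{s5}, Corollary \ref{examples} in section \ref{s6}, and Theorem \ref{value} in section \ref{s7}. Throughout, first derivatives of convex functions are right derivatives, and second derivatives are measures.

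\section{Proof of Proposition \ref{profiles}}\label{s1}

Let $(m,\psi)$ be a pair. Since $\psi$ is convex and integrable, it is nonincreasing, $\psi(L-)=0$, and
\begin{equation}\label{xpsi}
x\psi(x)\to0\quad\text{as }x\to0\text{ and as }x\to L .
\end{equation}
Let $q=\psi''/\psi$, a nonnegative Radon measure on $(0,L)$. Differentiating \eqref{defs} gives
\begin{equation}\label{wr}
\phi''=q\phi,\qquad h''=qh+1,\qquad\phi'\psi-\phi\psi'=1,\qquad h'\psi-h\psi'=F .
\end{equation}
Also $\phi\le x/\psi$ and $m\phi\le h\le F\phi$. So $\phi$ and $h$ are positive convex functions vanishing at $0+$, and $h-x^2/2$ is convex and nondecreasing. We will also use
\begin{equation}\label{more}
h=F\phi-\psi G,\qquad h'\phi-h\phi'=G,\qquad\frac{\phi^2}{2\phi'}\le G\le\frac{x\phi}2 .
\end{equation}
The first identity is an integration by parts. In the second, both sides vanish at $0+$ and have derivative $\phi$. The inequalities follow from the convexity of $\phi$.

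Put
$$
I=\log\frac{m+M}m=\int_0^L\frac\psi F,\qquad\text{so that}\quad\Phi=\log(e^I-1).
$$
Since $\psi'\le0$ and $h\le xh'$, the last identity in \eqref{wr} gives
$$
\frac1{h'}\le\frac{\psi-x\psi'}F=\frac{2\psi}F-\Big(\frac{x\psi}F\Big)'-\frac{x\psi^2}{F^2}.
$$
Integrating and using \eqref{xpsi}, we obtain
\begin{equation}\label{2I}
\int_0^L\frac{dx}{h'(x)}\le2I .
\end{equation}
Any positive convex function $f$ on $(0,L)$ with $f(0+)=0$ satisfies $\frac x2f'(\frac x2)\le f(x)\le xf'(x)$, and hence
\begin{equation}\label{hardy}
\int_0^L\frac{dx}{f'(x)}\le\int_0^L\frac{x\,dx}{f(x)}\le4\int_0^L\frac{dx}{f'(x)} .
\end{equation}
Thus $\int_0^\infty x/h\le8I$, and $h\in\cH$.

Conversely, let $h\in\cH$ and $L=\sup\{x:h(x)<\infty\}$. Define the nonnegative measure $q=(h''-1)/h$ on $(0,L)$. The initial value problem for $f''=qf$ is a Volterra equation, and has a unique solution on $(0,L)$. Fix $x_0\in(0,L)$, and let $f$ be the solution with $f(x_0)=f'(x_0)=1$. On $[x_0,L)$ it is convex, with $f,f'\ge1$. There,
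$$
\psi(x)=f(x)\int_x^Lf^{-2}
$$
is a positive solution, and $\psi\le\min\big(\frac1{f'},\frac{L-x}f\big)\le\min(1,L-x)$. Being convex, $\psi$ is therefore nonincreasing. Its continuation as a solution to $(0,x_0)$ remains positive and nonincreasing, since $q\ge0$. Extended by zero beyond $L$, it is convex on $(0,\infty)$.

Define $F=h'\psi-h\psi'$. Then $F\ge h'\psi>0$ and $F'=\psi$, so $0\le(\log F)'\le1/h'$. By \eqref{hardy}, $\log F$ is bounded. Hence $m=F(0+)$ is positive and $\psi$ is integrable. Since $(h/\psi)'=F/\psi^2$ and $h/\psi$ vanishes at $0+$, the profile of $(m,\psi)$ is $h$.

If two pairs have the profile $h$, their functions $\psi$ solve the same equation $\psi''=q\psi$. Both tend to zero at $L$ and have bounded derivatives near $L$. So their Wronskian vanishes and they are proportional. By \eqref{wr}, the functions $F$, and hence the numbers $m$, are in the same proportion. This proves (i).

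For (ii), normalize the two pairs by $m_\pm+M_\pm=1$. They come from a strategy exactly when $M_++M_-=1$. This is equivalent to $M_+M_-=(1-M_+)(1-M_-)$, that is, to $\Phi(h_+)+\Phi(h_-)=0$.
\hfill$\square$

\section{Proof of Proposition \ref{convex}}\label{s2}

Let $\sigma=(2FG-\psi\phi h)/h^3$, so that $\kappa_h=\sigma/(1-e^{-I})$. From $F\ge h'\psi$ and \eqref{more},
$$
2FG\ge\psi\phi\,\frac{h'\phi}{\phi'}>\psi\phi h .
$$
Also $2G\le x\phi\le xh/m$. Therefore
\begin{equation}\label{sigma}
0<h\sigma\le\frac{2FG}{h^2}\le e^I\frac xh\quad\text{on }(0,L),
\end{equation}
which proves the first assertion. We need the following continuity property.

\begin{lemma}\label{cont}
Let $h_n,h\in\cH$, and let $L$ be the endpoint of $h$. Assume that $h_n\to h$ pointwise on $(0,\infty)\setminus\{L\}$, and that $h_n\ge g$ for a positive function $g$ with $\int_0^\infty x/g<\infty$. Then $\Phi(h_n)\to\Phi(h)$, and $\kappa_{h_n}\to\kappa_h$ pointwise on $(0,L)$.
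\end{lemma}

\begin{proof}
Normalize every pair by $m+M=1$, and set $F=1$ from the endpoint on. By \eqref{wr}, $(\psi/h)'=-F/h^2$. Since $\psi/h$ vanishes at $L$,
\begin{equation}\label{psih}
\psi(x)=h(x)\int_x^\infty\frac F{h^2},\qquad0<x<L .
\end{equation}
Integrating gives $F(x)=1-\int_x^\infty k(x,y)F(y)dy$ for $x\ge0$, where $k(x,y)=h(y)^{-2}\int_x^yh$ for $y<L$, and $k(x,y)=0$ otherwise. Since $0\le k(x,y)\le y/h(y)$, iteration gives
$$
F(x)=1+\sum_{j\ge1}(-1)^j\int_{x<y_1<\dots<y_j}k(x,y_1)k(y_1,y_2)\cdots k(y_{j-1},y_j)\,dy .
$$
The kernels $k_n(x,y)$ of $h_n$ converge to $k(x,y)$ for $y\ne L$, and they are bounded by $y/g(y)$. The $j$th term of the series for $F_n$ is thus at most $(\int x/g)^j/j!$ in absolute value. By dominated convergence, $F_n\to F$ on $[0,\infty)$. As $F(0)=e^{-I}$, we get $\Phi(h_n)\to\Phi(h)$.

For $y\ge x$ we have $h_n(y)^{-2}\le2x^{-3}y/g(y)$, so \eqref{psih} gives $\psi_n\to\psi$ on $(0,L)$. Since $\psi_n$ and $\phi_n$ are monotone, bounded convergence in \eqref{defs} gives $\phi_n\to\phi$ and then $G_n\to G$. Hence $\kappa_{h_n}\to\kappa_h$.
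\end{proof}

We first prove \eqref{support} when $\tilde h\le Ch$ for some constant $C$. Objects associated with $\tilde h$ carry a tilde; note that $\tilde L\ge L$. On $(0,L)$, define
$$
u=\frac\psi{hF},\qquad P=\frac\psi F=hu,\qquad Q=\frac F{\psi h}=\frac1{h^2u},\qquad w=\frac{\psi G}h .
$$
From $(\psi/h)'=-F/h^2$ and $F\phi=h+\psi G$, we obtain
\begin{equation}\label{three}
(\log u)'=-P-Q,\qquad w'=(1+w)P-wQ,\qquad h\sigma=2wQ-(1+w)P .
\end{equation}
Let $\xi=\log(\tilde h/h)$ and $\zeta=\log(\tilde u/u)$. Then $\tilde P=Pe^{\xi+\zeta}$ and $\tilde Q=Qe^{-2\xi-\zeta}$. Using $1-e^t\le-t$, we have
$$
\zeta'=P(1-e^{\xi+\zeta})+Q(1-e^{-2\xi-\zeta})\le-P(\xi+\zeta)+Q(2\xi+\zeta).
$$
Together with \eqref{three}, this gives
$$
(w\zeta)'\le P\zeta+(2wQ-wP)\xi=P(\xi+\zeta)+\xi h\sigma .
$$
Put $\theta=\log(\tilde I/I)$. Since $\xi+\zeta\le e^{\xi+\zeta-\theta}+\theta-1$, we arrive at
\begin{equation}\label{calib}
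(w\zeta)'+(e^\xi-1-\xi)h\sigma\le\frac I{\tilde I}\tilde P+(\theta-1)P+(\tilde h-h)\sigma .
\end{equation}
The right hand side is integrable on $(0,L)$, by \eqref{sigma}.

We now examine $w\zeta$ at the endpoints. We have $0\le w\le x\psi/(2m)$. By \eqref{psih},
$$
\int_x^\infty h^{-2}\le u(x)\le e^I\int_x^\infty h^{-2},
$$
and similarly for $\tilde u$. Since $\tilde h\le Ch$, the function $\zeta$ is bounded below, so \eqref{xpsi} gives $\liminf_{x\to L}w\zeta\ge0$. Since $\tilde h\ge x^2/2$, we have $\zeta\le C'\log\frac1x$ near $0$. The integrability of $\psi$ forces $\liminf_{x\to0}x\psi(x)\log\frac1x=0$, and so $\liminf_{x\to0}w\zeta\le0$.

Integrate \eqref{calib} over $(x,y)$, let $y\to L$, and let $x\to0$ along a sequence realizing the last lower limit. Using $\int_0^LP=I$ and $\int_0^{\tilde L}\tilde P=\tilde I$, we obtain
$$
\int_0^L(e^\xi-1-\xi)h\sigma+\frac I{\tilde I}\int_L^{\tilde L}\tilde P\ \le\ \theta I+\int_0^L(\tilde h-h)\sigma .
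$$
The left hand side is nonnegative, and it is positive unless $\tilde h=h$. Now $\log(e^I-1)$ is a convex function of $\log I$, because its derivative with respect to $\log I$ is the increasing function $I/(1-e^{-I})$. Thus
$$
\Phi(\tilde h)-\Phi(h)\ge\frac{\theta I}{1-e^{-I}}\ge-\int(\tilde h-h)\kappa_h,
$$
and the second inequality is strict unless $\tilde h=h$.

Taking $\tilde h\le h$ shows that $\Phi$ is strictly decreasing. If $h=(1-t)h_0+th_1$ with $0<t<1$ and $h_0\ne h_1$, then $h_0,h_1\le Ch$. Averaging the inequalities for $\tilde h=h_0$ and $\tilde h=h_1$ gives $(1-t)\Phi(h_0)+t\Phi(h_1)>\Phi(h)$.

It remains to prove \eqref{support} for general $\tilde h$. Let $h_n(x)=\int_0^x\min(\tilde h',nh')$, where the derivative of a profile is taken to be $\infty$ beyond its endpoint. The function $h_n'-x$ is nonnegative and nondecreasing, and $1/h_n'\le1/\tilde h'+1/h'$. So $h_n\in\cH$, by \eqref{hardy}. Moreover, $h_1\le h_n\le nh$ and $h_n\uparrow\tilde h$. Apply \eqref{support} to $h_n$, and pass to the limit by Lemma \ref{cont} and monotone convergence.
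\hfill$\square$

\section{Proof of Proposition \ref{approx}}\label{s3}

Multiplying $\nu$ by a constant does not change the profiles, so we ignore normalization. By \eqref{defs}, if the values of $\nu$ between $0$ and $a$, and its mass on the opposite half-line, are multiplied by factors in $[1,1+\delta]$, then $\tau_\nu(a)$ is multiplied by at most $(1+\delta)^2$. We make three modifications of $\nu$. Each preserves evenness. Each replaces $\tau$ by a function bounded by $(1+\epsilon')\tau+\epsilon'$, with $\epsilon'$ as small as we wish.

First we make $\nu$ positive. For $t>1$, the function $\nu(\cdot/t)$ has search time $t^2\tau_\nu(a/t)$, which is at most $t\tau_\nu(a)$ by convexity. If $L_+<\infty$, this function is bounded away from zero on $(0,L_+]$, and we add $\delta e^{-|x|}$ to it on the positive half-line. We do the same on the left if $L_-<\infty$. This multiplies the search time on $[-L_-,L_+]$ by at most $1+O(\delta)$. Outside of this interval, $\tau_\nu$ was infinite.

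Next we make $\nu$ continuous at $0$. Replace it on $(0,\delta)$ by a tangent line at $\delta$, and likewise on the left. This lowers $F$. The contribution of $(0,\delta)$ to the integral formula for $h_+(a)$ is now at most $\delta\|\nu\|_1/\nu(\delta)$, uniformly in $a>0$, and this tends to $0$ with $\delta$. The same holds for $h_-$. If now, say, $\nu(0+)<\nu(0-)$, add $(\nu(0-)-\nu(0+))(1-x/\delta')^+$ on the positive half-line. Outside of $(0,\delta')$, the search time is multiplied by at most $1+O(\delta')$. Inside, it is at most its value at $\delta'$, which tends to $0$ with $\delta'$.

Now $\nu$ is positive and continuous on $\R$, and linear on each side of $0$ near $0$. Interpolate it linearly on a sufficiently fine, locally finite set of nodes containing $0$, and round off all corners except the one at $0$. This gives a function $\hat\nu$ with $\nu\le\hat\nu\le(1+\delta)\nu$, which is convex and $C^2$ on each half-line and is still linear on each side near $0$. Then $r=\frac D2\hat\nu''/\hat\nu$, with $r(0)=0$, belongs to $\cR$, and $\psi_r=\hat\nu/\hat\nu(0)$. By \eqref{rep} below, $\ET=\tau_{\hat\nu}(a)$.
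\hfill$\square$

\section{Proofs of Theorems \ref{growth} and \ref{attain} and Corollary \ref{rates}}\label{s4}

Write $q=2r/D$, $\phi=\phi_r$ and $\psi=\psi_r$. Let $M_+$ and $M_-$ be the integrals of $\psi$ over the positive and negative half-lines. We use the following result from \cite[Proposition 1 and Theorem 1-ii]{P20}. There is a positive solution $f$ of $f''=qf$ on $\R$ with $\int_{-\infty}^0f^{-2}=\infty$, and
$$
\ET=\frac2Df(a)\int_0^af^{-2}(y)\int_{-\infty}^yf(z)\,dz\,dy,\qquad a>0 .
$$
(The arXiv version prints the prefactor as $2$, which corresponds to $D=1$.)

Normalize by $f(0)=1$. If the convex function $f$ were unbounded on $(-\infty,0]$, it would grow at least linearly, and $f^{-2}$ would be integrable there. So $f=\psi$ on $(-\infty,0]$. Hence, for $a>0$, $\ET$ is finite if and only if $M_-<\infty$. In that case, $h(a)=\frac D2\ET$ solves $h''=qh+1$ with $h(0)=0$ and $h'(0)=M_-$. By uniqueness for this initial value problem, $f$ may be replaced by $\psi$ throughout:
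\begin{equation}\label{rep}
\ET=\frac2D\psi(a)\int_0^a\psi^{-2}(y)\int_{-\infty}^y\psi(z)\,dz\,dy,\qquad a>0 .
\end{equation}
The case $a<0$ follows by reflection. Below we argue on the positive half-line only.

\medskip\noindent\textit{Proof of Theorem \ref{growth}.}
From $\phi'\psi-\phi\psi'=1$ and $\phi\le x\phi'$, we get $\psi\le1/\phi'\le\psi-x\psi'$. Hence $M_+\le\int_0^\infty1/\phi'\le2M_+$. With \eqref{hardy}, this proves (i). In (ii), $h=\frac D2\ET$ is the profile of the pair $(M_-,\psi)$, and $\phi_r$ is the function $\phi$ in \eqref{defs}. By \eqref{more}, $(h/\phi)'=G/\phi^2>0$ and $F-\frac12x\psi\le h/\phi\le F$. By \eqref{xpsi}, $h/\phi\to M_-+M_+$.
\hfill$\square$

\medskip\noindent\textit{Proof of Corollary \ref{rates}.}
We use the classical Sturm comparison argument. Let $g$ be positive and $C^2$ on $[x_0,\infty)$, with $x_0>0$. If $g''\ge qg$ and $g'(x_0)>0$, then $\phi\le Cg$ on $[x_0,\infty)$ for some $C$. Indeed, for large $C$, the function $v=Cg-\phi$ has $v(x_0)>0$, $v'(x_0)>0$ and $v''\ge qv$, so it stays positive. In the same way, $g''\le qg$ implies $\phi\ge cg$ for some $c>0$.

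By Theorem \ref{growth}, it suffices to choose $g$ suitably. For (i), use $x^{p(\lambda_2)}$ and $(x+\sqrt{\gamma_1})^{p(\lambda_1)}$, noting that $p(\lambda)(p(\lambda)-1)=2\lambda$. For (iii), use $g=\exp(kx^{l+1})$, for which $g''/g\sim k^2(l+1)^2x^{2l}$, with $k$ on either side of $\sqrt{2c/D}/(l+1)$. For (iv), use $g=x^2(\log x)^k$, for which
$$
\frac{g''}g=\frac1{x^2}\Big(2+\frac{3k}{\log x}+\frac{k(k-1)}{(\log x)^2}\Big).
$$
Take $k=1$ for the first assertion and $1<k<2b/3$ for the second.

For (ii), let $p=p(\lambda)$, $z=x\phi'/\phi\ge1$ and $e=x^2q-p(p-1)$. Then $xz'=e-(z-p)(z+p-1)$, so $x|z-p|'\le|e|-p|z-p|$ almost everywhere. By hypothesis $\int_1^\infty|e|/x<\infty$, and hence $\int_1^\infty|z-p|/x<\infty$. Since $(\log(\phi/x^p))'=(z-p)/x$, the ratio $\phi/x^p$ has a positive finite limit. As $p>2$, Theorem \ref{growth} applies.
\hfill$\square$

\medskip\noindent\textit{Proof of Theorem \ref{attain}.}
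If such an $r$ exists, Theorem \ref{growth} gives $\phi\le C'H$ on $[1,\infty)$ and $\int_1^\infty x/\phi<\infty$. So the condition is necessary.

Conversely, extend $H$ by the constant $H(1)$ to $[0,1]$. Replacing $H(x)$ by its average over $[x/2,x]$, we may assume that it is continuous. Define
$$
g(y)=\frac1{(1+y)H(y/3)},\qquad\psi(x)=\int_{|x|}^\infty(y-|x|)g(y)dy,\qquad r(x)=\frac{Dg(|x|)}{2\psi(x)} .
$$
Then $\|\psi\|_1=\int_0^\infty y^2g(y)dy<\infty$, $r\in\cR$, and $\psi$ is a multiple of $\psi_r$. For $a\ge1$, restricting the integral to $[2a,3a]$ gives $\psi(a)\ge a/(4H(a))$. By \eqref{rep}, $\frac D2\ET\le a\|\psi\|_1/\psi(a)\le4\|\psi\|_1H(a)$.
\hfill$\square$

\section{Proof of Theorem \ref{opt}}\label{s5}

\begin{lemma}\label{compact}
Let $h_n\in\cH$, with $\sup_n\Phi(h_n)<\infty$ and $\sup_nh_n(x_0)<\infty$ for some $x_0>0$. Then a subsequence converges to some $h\in\cH$, pointwise except possibly at the endpoint of $h$. Along this subsequence, $\Phi(h)\le\liminf\Phi(h_n)$, and $h(x)\le\liminf h_n(x_n)$ whenever $x_n\to x>0$.
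\end{lemma}

\begin{proof}
By Helly's theorem, a subsequence converges pointwise in $[0,\infty]$. The limit minus $x^2/2$ is convex and nondecreasing. Thus its left-continuous version $h$ differs from it at most at the endpoint. By convexity, $h(x)=O(x)$ near $0$. By \eqref{2I} and \eqref{hardy}, the integrals $\int x/h_n$ are bounded, so $h\in\cH$ by Fatou's lemma. By Proposition \ref{convex} and Lemma \ref{cont},
$$
\Phi(h_n)\ge\Phi(\max(h_n,h))\to\Phi(h).
$$
The last assertion follows from the monotonicity of $h_n$ and the left continuity of $h$.
\end{proof}

Let $\bar\mu_\pm(x)=\mu_\pm((x,\infty))$ and $S_\pm=\int_0^\infty\bar\mu_\pm^{1/2}$. If $h\in\cH$ and $\int h\,d\mu_\pm<\infty$, then $\bar\mu_\pm=0$ beyond $L$. So the Cauchy--Schwarz inequality and \eqref{2I} give
\begin{equation}\label{lower}
\int h\,d\mu_\pm=\int_0^Lh'\bar\mu_\pm\ge\frac{S_\pm^2}{2\log(1+e^{\Phi(h)})} .
\end{equation}

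\noindent\textit{Parts (i) and (ii).}
Consider the convex problem of minimizing
$$
J=\int h_+d\mu_++\int h_-d\mu_-\quad\text{over }\cH\times\cH,\quad\text{subject to }\ \Psi:=\Phi(h_+)+\Phi(h_-)\le0 .
$$
Lowering $m$ to $m'$ in a pair lowers its profile by $(m-m')\phi$ and raises $\Phi$ by $\log(m/m')$. So if $J<\infty$ and $\Psi<0$, we can lower $J$ strictly while raising $\Psi$ to $0$. Since $\mu$ is two-sided, each $r\in\cR$ with finite cost has $M_\pm<\infty$ and defines a strategy. By Propositions \ref{profiles} and \ref{approx}, it follows that the infimum $J_*$ of the convex problem is $\frac D2V(\mu)$, and that its minimizers are exactly the profiles of optimal strategies.

Along a minimizing sequence, \eqref{lower} bounds $\Phi(h_\pm)$ from below, and the constraint then bounds them from above. Also, $h_\pm(x_0)$ is bounded for $0<x_0<\min(A_+,A_-)$. By Lemma \ref{compact} and Fatou's lemma, a subsequence converges to a minimizer. If there were two minimizers, their average would be a minimizer with $\Psi<0$, by strict convexity. This is impossible, so the minimizer is unique.

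Its endpoints satisfy $L_\pm\ge A_\pm$, because $J<\infty$. Resetting the values of $h_\pm$ to $\infty$ beyond $A_\pm$ leaves $J$ unchanged and does not increase $\Psi$. By uniqueness, $L_\pm=A_\pm$.

Uniqueness also shows that every minimizing sequence of profiles converges on $(0,A_\pm)$. Pointwise convergent convex functions converge locally uniformly, and their second derivatives converge vaguely. Since $q=(h''-1)/h$, the rates converge vaguely. This proves (i). If $\mu$ is symmetric, the reflection of $\nu_*$ is also optimal, so $\nu_*$ is even. The rest of (ii) follows from Proposition \ref{approx}.

\medskip\noindent\textit{Part (iii).}
Let $\Delta_\pm(x)$ be the left hand side of \eqref{criterion} minus the right hand side. Every $g\in\cH$ with endpoint at least $A_\pm$ can be written, up to $A_\pm$, as
$$
g(a)=\frac{a^2}2+\int_{[0,A_\pm)}(a-x)^+n_g(dx),\qquad n_g=g'(0+)\delta_0+(g''-1)\ge0 .
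$$
If $L_\pm=A_\pm$ and $\Delta_\pm\ge0$, then Tonelli's theorem gives
\begin{equation}\label{tonelli}
\int\Big(g-\frac{a^2}2\Big)d\mu_\pm=c\int\Big(g-\frac{a^2}2\Big)\kappa_{h_\pm}+\int\Delta_\pm\,dn_g .
\end{equation}
For $g=h_\pm$, the measure $n_g$ equals $qh_\pm$ on $(0,A_\pm)$. By \eqref{defs}, it has an atom at $0$ exactly when $\nu(0\pm)<\infty$. Since $\Delta_\pm$ is continuous on $(0,A_\pm)$, the equality conditions in the theorem say exactly that $\int\Delta_\pm\,dn_{h_\pm}=0$.

Suppose that $\nu$ satisfies the conditions. Since $V(\mu)<\infty$, $\mu$ has a finite second moment, and \eqref{tonelli} shows that $\nu$ has finite cost. Let $g_\pm$ be the profiles of any strategy with finite cost. By \eqref{tonelli} and \eqref{support},
$$
\int(g_\pm-h_\pm)d\mu_\pm\ge c\int(g_\pm-h_\pm)\kappa_{h_\pm}\ge c\big(\Phi(h_\pm)-\Phi(g_\pm)\big).
$$
The two right hand sides add up to $0$, so $\nu$ is optimal.

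Conversely, let $h_\pm$ be the optimal profiles. The set of $(s,t)\in\R^2$ such that $s\ge J$ and $t\ge\Psi$ for some element of $\cH\times\cH$ is convex, and it misses the quadrant $\{s<J_*,\ t<0\}$. It contains a point with $t<0$, coming from $(2h_+,2h_-)$. Separating the two sets gives a $c\ge0$ such that $J+c\Psi\ge J_*$ on $\cH\times\cH$. Since $J$ can be made smaller than $J_*$ by lowering $m_+$, we have $c>0$. Thus, for either sign, $h=h_\pm$ minimizes $\int h\,d\mu_\pm+c\Phi(h)$ over $\cH$.

Let $\eta(a)$ be either $(a-x)^+$ with $0<x<A_\pm$, or $a^2/2-h(a)$. For $0<t<\frac12$, put $h_t=h+t\eta$ where $h$ is finite, and $h_t=\infty$ elsewhere. Then $h_t\in\cH$, $h_t\ge h/2$ and $|\eta|\le Ch$. Applying \eqref{support} at $h_t$, we get
$$
0\le t\int\eta\,d\mu_\pm+c\big(\Phi(h_t)-\Phi(h)\big)\le t\Big(\int\eta\,d\mu_\pm-c\int\eta\,\kappa_{h_t}\Big).
$$
By Lemma \ref{cont}, $\kappa_{h_t}\to\kappa_h$ as $t\to0$. By that lemma and \eqref{sigma}, $|\eta(a)|\kappa_{h_t}(a)\le C'a/h(a)$ for small $t$. Hence $\int\eta\,d\mu_\pm\ge c\int\eta\kappa_h$. The first choice of $\eta$ gives $\Delta_\pm(x)\ge0$ for $x>0$, and then for $x=0$ by monotone convergence. The second choice, with \eqref{tonelli}, gives $\int\Delta_\pm\,dn_h\le0$. So the equality conditions hold.
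\hfill$\square$

\section{Proof of Corollary \ref{examples}}\label{s6}

\noindent\textit{Part (i).}
By \eqref{sigma}, $\sigma=O(x^{-3})$ at infinity. Near $0$, with $\psi=\psi_r$, we have $\psi=1+O(x)$, $F=m+O(x)$, $\phi=x+O(x^3)$ and $h=mx+O(x^2)$. So $2FG-\psi\phi h=O(x^3)$, and $\sigma$ is bounded near $0$. Thus $\kappa_{h_\pm}$ are integrable. For the resulting $\mu$, the cost of $r$ is finite by Proposition \ref{convex}, and \eqref{criterion} holds with equality for all $x$.

\medskip\noindent\textit{Part (ii).}
By scaling, take $\beta=2$ and $r=D/2$. Then $\psi=e^{-x}$, $F=2-e^{-x}$, $\phi=\sinh x$, $G=\cosh x-1$ and $h=e^x-1$. Hence
$$
2FG-\psi\phi h=\tfrac32e^{-2x}(e^x-1)^3,
$$
so $\sigma=\frac32e^{-2x}$ and part (i) applies. The cost is $\frac2D\int_0^\infty(e^x-1)2e^{-2x}dx=\frac2D$.

\medskip\noindent\textit{Part (iii).}
Let $(m,\psi)$ be the pair of $\nu_*$ on the positive half-line, so that $F\le1$ and $h\le\phi$. We have $-(\psi^2G/h^2)'=\psi\sigma$, and $\psi^2G/h^2\le x\psi^2/(2mh)$ vanishes at infinity. Since $\psi$ is nonincreasing, \eqref{wr} and \eqref{more} give
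$$
\int_x^\infty\sigma\ge\frac{\psi G}{h^2}\ge\frac\psi{2\phi'}\ge\frac{\psi^2}2 .
$$
Let $p=p(\lambda)$, and suppose that the bound on the rate holds beyond $x_0$. For small $\epsilon>0$, the function $v=\epsilon x^{1-p}-\psi$ is negative at $x_0$, vanishes at infinity and satisfies $v''\ge qv$. It is convex wherever it is positive, so $v\le0$ on $[x_0,\infty)$. Now \eqref{criterion} gives $\int(a-x)^+\mu_+(da)\ge c'x^{3-2p}$ for $x\ge x_0$, with $c'>0$. If the moment of order $2p-2$ were finite, the left hand side would be at most $x^{3-2p}\int_{a>x}a^{2p-2}\mu_+(da)=o(x^{3-2p})$.

\medskip\noindent\textit{Part (iv).}
By scaling, take $A=1$. Then $\psi=1-x$, $F=\frac12+x-\frac{x^2}2$, $\phi=x$ and $h=\frac{x(1+x)}2$. So $\sigma=8/(1+x)^3$, and
$$
\int_x^1(a-x)\sigma(a)da=\frac{(1-x)^2}{1+x}.
$$
Here $r_\nu=0$, and equality at $x=0$ in \eqref{criterion} determines $c$. With this $c$, \eqref{criterion} is \eqref{nobulk}. If $|a|$ has a nondecreasing density $f$, then
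$$
(1-x)^{-2}\int(|a|-x)^+\mu(da)=\int_0^1tf(x+t(1-x))\,dt
$$
is nondecreasing in $x$. This implies \eqref{nobulk}.
\hfill$\square$

\section{Proof of Theorem \ref{value}}\label{s7}

\noindent\textit{Part (i).}
If $\mu$ is two-sided and $V(\mu)<\infty$, then $S(\mu)\le S_++S_-<\infty$ by \eqref{lower}. It remains to prove the upper bound, and we may assume that $0<S(\mu)<\infty$. Let $K=4\sqrt3-6$, so that
$$
K+\frac{K^2}{12}=1,\qquad\frac2K=1+\frac2{\sqrt3}.
$$
Let $\omega$ be the law of $|a|$, let $\bar\omega$ be its tail, and write $S=S(\mu)$. We will find an $h\in\cH$, with the convention $h(0)=0$, such that
\begin{equation}\label{goal}
\Phi(h)\le0,\qquad\int h\,d\omega\le\frac{S^2}K .
\end{equation}
This suffices. Indeed, lowering $m$ until $\Phi=0$ gives the profile of an even strategy with cost at most $2S^2/(DK)$, and Proposition \ref{approx} applies.

Assume first that $\omega$ has finite support, with largest point $L$. On $[0,L]$, define the piecewise linear function $H(x)=\frac SK\int_0^x\bar\omega^{-1/2}$. Then $\int H\,d\omega=S^2/K$ and $\int_0^L1/H'=K$. By the Cauchy--Schwarz inequality,
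\begin{equation}\label{CS}
\frac{(y-x)^2}{H(y)-H(x)}\le\int_x^y\frac1{H'},\qquad0\le x<y\le L .
\end{equation}
In particular, $H(y)>y^2/2$ for $y>0$.

Let $h-x^2/2$ be the greatest convex minorant of $H-x^2/2$ on $[0,L]$, and put $h=\infty$ beyond $L$. Since $H-x^2/2$ is piecewise concave, the minorant is piecewise linear. Thus there are points $0=x_0<\dots<x_k=L$ such that $h(x_i)=H(x_i)$ and $h''=1$ between them. As $H(x_1)>x_1^2/2$, we have $h'(0+)>0$, so $h\in\cH$. Since $h\le H$, the second inequality in \eqref{goal} holds.

Let $(m,\psi)$ be a pair with profile $h$, and let $\ell_i=x_i-x_{i-1}$. On $(x_{i-1},x_i)$ we have $q=0$. So, with $t$ the signed distance from the midpoint, we can write $\psi=\psi_i-b_it$ and $h'=d_i+t$. Here $d_i=(H(x_i)-H(x_{i-1}))/\ell_i$. Thus $\sum\ell_i\psi_i=M$, and $\sum\ell_i/d_i\le K$ by \eqref{CS}. We compute
\begin{equation}\label{piece}
\int_{x_{i-1}}^{x_i}\psi^2h'=\ell_id_i\psi_i^2+\frac{\ell_i^3}{12}(b_i^2d_i-2b_i\psi_i)
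\ge\ell_id_i\psi_i^2-\frac{(\ell_i\psi_i)^2}{12}\frac{\ell_i}{d_i}.
\end{equation}
On the other hand, $F\psi=h'\psi^2-\frac12h(\psi^2)'$ by \eqref{wr}, and $h\psi^2$ vanishes at $0$ and $L$. An integration by parts gives
\begin{equation}\label{whole}
\int_0^L\psi^2h'=\frac23\int_0^LF\psi=\frac{M(2m+M)}3 .
\end{equation}
By the Cauchy--Schwarz inequality, \eqref{piece} and \eqref{whole},
$$
M^2\le\Big(\sum\frac{\ell_i}{d_i}\Big)\Big(\sum\ell_id_i\psi_i^2\Big)\le K\Big(\frac{M(2m+M)}3+\frac{KM^2}{12}\Big).
$$
Since $1-K^2/12=K$, this reduces to $M\le m$, that is, to $\Phi(h)\le0$.

For general $\omega$, let $a_n=\min(n,2^{-n}\lfloor2^n|a|\rfloor)\le|a|$. The case just treated gives $h_n\in\cH$ with $\Phi(h_n)\le0$ and $\int h_n(a_n)\mu(da)\le S^2/K$, for all large $n$. In particular, $h_n(x_0)$ is bounded for small $x_0>0$. Lemma \ref{compact} and Fatou's lemma now give \eqref{goal}.

\medskip\noindent\textit{Part (ii).}
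We may assume that $\mu\ne\delta_0$ and $V(\mu)<\infty$. By Theorem \ref{opt}-ii, the optimal profiles satisfy $\Phi(h_\pm)=0$. Since $S_\pm^2=S(\mu)^2/2$, the inequality follows from \eqref{lower}.

To see that the constant is sharp, fix an integer $N$ and let $R>1$. For $1\le k\le N$, put $L_k=R^k$ and $w_k=2^{k/N}-2^{(k-1)/N}$. Let $\mu$ be the symmetric distribution under which $|a|=L_k$ with probability $cL_k^{-2}$, where $c$ is the normalizing constant. Then $S(\mu)\ge\sqrt c\,N(1-1/R)$. Consider the pair with $m=1$ and
$$
\psi(x)=\sum_{k=1}^N\frac{2w_k}{L_k}\Big(1-\frac x{L_k}\Big)^+ .
$$
Here $M=\sum w_k=1$, so its profile $h$ is that of an even strategy. On $(0,L_k)$ we have $-\psi'\ge2w_k/L_k^2$, and $h\le F/(-\psi')$ by \eqref{wr}. Hence, as $R\to\infty$,
$$
\frac{h(L_k)}{L_k^2}\le\frac{F(L_k)}{2w_k}\longrightarrow\frac{2^{k/N}}{2w_k}=\frac1{2(1-2^{-1/N})}.
$$
Since $DV(\mu)\le2c\sum_kh(L_k)/L_k^2$, we conclude that
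$$
\limsup_{R\to\infty}\frac{DV(\mu)}{S(\mu)^2}\le\frac1{N(1-2^{-1/N})}.
$$
The right hand side tends to $1/\log2$ as $N\to\infty$.
\hfill$\square$

\end{document}
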